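\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\tl}[1]{\mathsf{t}#1}
\newcommand{\hd}[1]{\mathsf{h}#1}
\newcommand{\Out}[1]{\mathrm{T}_{#1}}
\newcommand{\In}[1]{\mathrm{H}^{\mathrm{m}}_{#1}}
\newcommand{\cpa}[1]{\KK\langle\!\langle #1\rangle\!\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Eul}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
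\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\title{Wedges and the Calabi--Yau property of Postnikov diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, directly from the strand axioms, of Pressland's theorem that connected Postnikov diagrams have bimodule internally $3$-Calabi--Yau dimer algebras. An identity between the wedges of Muller and Speyer, read as an Euler characteristic, shows that certain subcomplexes of a polygon are contractible. Their connectedness gives a basis of the algebra, and their acyclicity gives its bimodule resolution. We also recover the categorification of the associated cluster algebra, excluding loops and $2$-cycles for all cluster-tilting objects, reachable or not.
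\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

A Postnikov diagram $D$ is an arrangement of oriented strands in a disc \cite{Pos}. It determines an ice quiver with potential, and hence both a cluster algebra $\mathscr{A}_D$ and a frozen Jacobian algebra $A_D$, called the dimer algebra. Let $e\in A_D$ be the sum of the idempotents at the frozen vertices. The purpose of this paper is to give a simpler proof of the following theorem of Pressland \cite[Thm.~3.7]{Pre22}.

\begin{mainthm}[Theorem~\ref{t:exact}]
\label{t:cy}
If $D$ is a connected Postnikov diagram then, over any field, the standard bimodule complex \eqref{eq:complex} of $A_D$ is exact. Consequently $A_D$ is bimodule internally $3$-Calabi--Yau with respect to $e$.
\end{mainthm}

The proof of exactness assumes no results on dimer algebras. The second sentence follows from the first by a general theorem on frozen Jacobian algebras, as it does in \cite{Pre22}.

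The main application of Theorem~\ref{t:cy} is to categorify $\mathscr{A}_D$ by the Gorenstein projective modules over the boundary algebra $B_D=eA_De$. We prove this as well, in a slightly stronger form. Write $Q(T)$ for the quiver of $\End(T)^\op$.

\begin{mainthm}[cf.~{\cite[Thms.~4.5, 5.7, 6.11]{Pre22}}]
\label{t:cat}
Let $D$ be a connected Postnikov diagram.
\begin{enumerate}
\item The algebra $B_D$ is Iwanaga--Gorenstein of dimension at most $3$, and $\GP(B_D)$ is a Krull--Schmidt, stably $2$-Calabi--Yau Frobenius category. Its object $T_D=eA_D$ is cluster-tilting, with $\End_{B_D}(T_D)^\op\cong A_D$.
\end{enumerate}
If the ground field is algebraically closed, then moreover:
\begin{enumerate}
\setcounter{enumi}{1}
\item For every basic cluster-tilting object $T\in\GP(B_D)$, the quiver $Q(T)$ has no loops or $2$-cycles.
\item Up to arrows between frozen vertices, $Q(T_D)$ is the quiver of the initial seed of $\mathscr{A}_D$, and mutation of cluster-tilting objects induces Fomin--Zelevinsky mutation of their quivers.
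\end{enumerate}
\end{mainthm}

In other words, $(\GP(B_D),T_D)$ is a Frobenius $2$-Calabi--Yau realisation of $\mathscr{A}_D$. Part (2) is proved in \cite{Pre22} for $T$ reachable from $T_D$ by mutations, and in \cite[Prop.~5.17]{Pre20} for all $T$ in a Grassmannian cluster category. We do not revisit the general theory of cluster characters on such realisations, for which see \cite{FK} and \cite[\S6]{Pre22}, or the comparison with Grassmannian cluster categories in \cite[\S7]{Pre22}.

\subsection{Relation to earlier work}

The proof in \cite{Pre22} starts by showing that $A_D$ is \emph{thin}, meaning that each $e_wA_De_v$ is free of rank one over a central power series ring. This is done by extending results of Baur, King and Marsh \cite[Cor.~4.4, Prop.~9.3]{BKM}. A second global argument, based on Broomhead's work \cite{Bro}, shows that a minimal path starting at a mutable vertex can be prolonged backwards. Exactness is then reduced to simple modules and checked by comparing coefficients, with frozen and mutable vertices treated separately. Berggren and Serhiyenko \cite{BS} extend both results to other surfaces. They obtain thinness from a detailed study of how paths can be deformed, and they use Pressland's theorem for the disc to obtain the Calabi--Yau property.

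We replace these steps by one observation, Lemma~\ref{l:contractible}. The arrows leaving a vertex $v$ are the corners of a polygon or of a path, whose edges are the relations starting at $v$. Those corners and edges which lead towards a second vertex $w$ form a subcomplex of Euler characteristic $1$, and such a subcomplex can only be an interval. Thinness and exactness each follow in a few lines.

The meaning of `towards $w$' is supplied by the wedges of Muller and Speyer. The identities in Lemma~\ref{l:wedge} are, up to conventions, theirs \cite[\S5]{MS}, and we include a short direct proof. The closest precedent for using wedges in representation theory is the work of \c{C}anak\c{c}\i, King and Pressland \cite[\S\S6--7]{CKP}. Starting from thinness, they resolve perfect matching modules and deduce that the wedges describe the indecomposable projective $A_D$-modules. Thus the statement of Proposition~\ref{p:thin} is known; what we add is that it follows at once from the wedge identities, together with Theorem~\ref{t:cy}. Its inductive proof is a variant of Newman's lemma \cite{New}. Testing exactness on the subcomplexes of bounded weight in a cell complex is the method of cellular resolutions \cite{BaSt}, and related arguments for dimer models on the torus appear in \cite{CQ,MR}. The sources of the ideas used for Theorem~\ref{t:cat} are given with its proof.

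\medskip

Sections~\ref{s:wedges} and \ref{s:cy} contain the definitions and the whole proof of Theorem~\ref{t:cy}. The three parts of Theorem~\ref{t:cat} are deduced in Sections~\ref{s:cat}, \ref{s:loops} and \ref{s:cluster} respectively.

\section{Postnikov diagrams and their wedges}
\label{s:wedges}

We fix a field $\KK$. Paths are composed from right to left, modules are left modules, and an arrow $a$ goes from $\tl{a}$ to $\hd{a}$.

\begin{defn}[{\cite[\S14]{Pos}}]
Let $\Sigma$ be an oriented disc with $n\geq3$ marked points on $\partial\Sigma$. A \emph{Postnikov diagram} $D$ is a set of $n$ oriented curves in $\Sigma$, called \emph{strands}, which meet $\partial\Sigma$ exactly in their endpoints and satisfy the following axioms.
\begin{itemize}
\item[(P0)] One strand starts and one strand ends at each marked point.
\item[(P1)] There are finitely many crossings, all of them transverse double points.
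\item[(P2)] Each strand is crossed alternately from the left and from the right.
\item[(P3)] No strand crosses itself in the interior of $\Sigma$.
\item[(P4)] Two strands never pass through two common crossings in the same order.
\end{itemize}
Here and below a marked point counts as a crossing, as if its two strands were prolonged through it. We assume throughout that $D$ is \emph{connected}, i.e.\ that the union of the strands is connected.
\end{defn}

The crossings cut the strands into \emph{segments}, and the strands cut $\Sigma$ into \emph{regions}. By connectedness each region is a disc, with at most one arc of $\partial\Sigma$ in its boundary. We name the corners at a crossing \emph{back}, \emph{front} and \emph{side} as in Figure~\ref{f:corners}.

\begin{figure}[ht]
\begin{tikzpicture}[>=latex,font=\small]
\draw[->] (-1,-1)--(1,1);
\draw[->] (1,-1)--(-1,1);
\node at (0,-0.8) {back};
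\node at (0,0.8) {front};
\node at (-0.9,0) {side};
\node at (0.9,0) {side};
\begin{scope}[xshift=5.5cm,yshift=-0.8cm]
\draw[ultra thick,gray] (-1.9,0)--(1.9,0);
\draw[->] (1.1,1.7)--(0.44,0.68);
\draw (0.44,0.68)--(0,0);
\draw[->] (0,0)--(-1.1,1.7);
\node at (1.15,0.4) {back};
\node at (-1.15,0.4) {front};
\node at (0,1.2) {side};
\end{scope}
\end{tikzpicture}
\caption{The corners at an interior crossing and at a marked point.}
\label{f:corners}
\end{figure}

By (P2), one bank of each segment has side corners at both ends, while the other has a front corner at the start and a back corner at the end. So a region is either \emph{oriented}, with only side corners, or \emph{alternating}, with front and back corners alternating along its segments. The regions along $\partial\Sigma$ are alternating.

\begin{defn}
The quiver $Q$ has the alternating regions as vertices. Each crossing is an arrow, from the region of its back corner to that of its front corner. The regions along $\partial\Sigma$ and the marked points form the \emph{frozen} subquiver $F$, and the other vertices are \emph{mutable}. The crossings around an oriented region $f$ form a \emph{fundamental cycle} $C_f$ in $Q$. The potential $W$ is the sum of the anticlockwise fundamental cycles minus the sum of the clockwise ones.

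An unfrozen arrow $b$ lies in an anticlockwise fundamental cycle $bp_b^+$ on its left and a clockwise one $bp_b^-$ on its right, so that $\partial_bW=p_b^+-p_b^-$. The \emph{dimer algebra} $A=A_D$ is the quotient of the complete path algebra $\cpa{Q}$ by the closed ideal generated by these differences.
\end{defn}

Joining a point in each alternating region to the corners of that region draws $Q$ as a connected plane graph, whose bounded faces have the fundamental cycles as boundaries. We write $\Out{v}$ for the set of all arrows with tail $v$, and $\In{v}$ for the set of unfrozen arrows with head $v$. Two paths are \emph{equivalent} if they are related by a sequence of exchanges of subpaths $p_b^+\leftrightarrow p_b^-$.

For a crossing $a$ on a strand $s$, let $s_{\leq a}$ be the part of $s$ from its start to $a$.

\begin{lem}
\label{l:arc}
The two strands $s$ and $s'$ at a crossing $a$ are distinct, and $s_{\leq a}\cup s'_{\leq a}$ is a simple arc joining two different marked points.
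\end{lem}

\begin{proof}
If $s=s'$, then by (P3) this strand is a simple loop based at the marked point $a$. By connectedness it meets another strand, and we consider its first crossing after $a$. The region inside the loop along its first segment is oriented, so the other strand enters the loop at this crossing. It must leave at a crossing which is later on both strands, contradicting (P4). So $s\neq s'$, and the rest is immediate from (P0), (P3) and (P4).
\end{proof}

\begin{defn}[cf.~{\cite[\S5]{MS}}]
The arc in Lemma~\ref{l:arc} cuts $\Sigma$ into two parts. The (upstream) \emph{wedge} of $a$ is the part containing the back corner of $a$, and $U_a$ is its indicator function on the set of regions. For $w\in Q_0$ we put $\wt_w(a)=U_a(w)$, and extend this \emph{weight} additively to paths.
\end{defn}

The front and side corners of $a$ lie outside its wedge. Hence
\begin{equation}
\label{eq:local}
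U_a(\tl{a})=1,\qquad U_a(\hd{a})=0,\qquad U_a(f)=0\ \text{ if $a$ lies in $C_f$}.
\end{equation}
In particular, $Q$ has no loops.

\begin{lem}[cf.~{\cite[\S5]{MS}}]
\label{l:wedge}
For all vertices $v$, $w$ and all oriented regions $f$, we have
\begin{gather}
\wt_w(C_f)=1,\label{eq:face}\\
\sum_{a\in\Out{v}}\bigl(1-\wt_w(a)\bigr)-\sum_{b\in\In{v}}\wt_w(b)=1-\delta_{vw}.\label{eq:vertex}
\end{gather}
\end{lem}

\begin{proof}
View integer-valued functions on the regions as $2$-chains, and compute their boundaries modulo $\partial\Sigma$. A function with zero boundary is then constant.

Walk anticlockwise around a region $R$. To a corner at the crossing $a$, where we arrive along the strand $s$ and leave along the strand $s'$, attach the $1$-chain $s_{\leq a}-s'_{\leq a}$. If we arrive or leave along $\partial\Sigma$, omit the corresponding term. A segment of $s$ walked from $a$ to $a'$, with or against its orientation, is the chain $s_{\leq a'}-s_{\leq a}$. So the chains attached to the corners of $R$ add up to $\partial R$.

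The chain attached to a back corner is $\partial U_a$. At the front corner of an interior crossing we arrive and leave along the same strands as at the back corner, so the chain is again $\partial U_a$. At a side corner the two strands swap roles, giving $-\partial U_a$. At the front corner of a marked point the chain is $0$, because the only strand involved starts there. It follows that the functions
\[\mathbf{1}_f+\sum_{a\in C_f}U_a\qquad\text{and}\qquad\mathbf{1}_v+\sum_{a\in\Out{v}}(1-U_a)-\sum_{b\in\In{v}}U_b\]
are constant. By \eqref{eq:local} they take the value $1$ at $f$ and at $v$ respectively. Now evaluate them at $w$.
\end{proof}

By \eqref{eq:face} we have $\wt_w(p_b^\pm)=1-\wt_w(b)$, so equivalent paths have equal weights. Moreover, as a $1$-chain, any cycle $c$ in the plane graph $Q$ is an integer combination of fundamental cycles, so $\wt_w(c)$ is independent of $w$. Choosing $w$ on $c$ and using \eqref{eq:local}, we see that
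\begin{equation}
\label{eq:positive}
\wt_w(c)>0\quad\text{for every non-trivial cycle $c$ and every $w\in Q_0$.}
\end{equation}

\begin{defn}
For an unfrozen arrow $b$, let $b^\pm$ be the first arrow traversed by $p_b^\pm$. The cell complex $L_v$ has a $0$-cell $a$ for each $a\in\Out{v}$, and a $1$-cell $\rho_b$ from $b^-$ to $b^+$ for each $b\in\In{v}$. The arrows $b^+$ and $b^-$ are the corners of the region $v$ next to $b$, on the left and on the right. So these cells form a path (possibly a single point) if $v$ is frozen, and a coherently oriented circle if $v$ is mutable. In the latter case $L_v$ also has a $2$-cell $\omega_v$ filling the circle.

Put $\wt_w(\rho_b)=\wt_w(p_b^\pm)=1-\wt_w(b)$ and $\wt_w(\omega_v)=1$. For an integer $m\geq0$, let $L_v(w,m)$ consist of the cells $\sigma$ of $L_v$ with $\wt_w(\sigma)\leq m$. This is a subcomplex, since $\wt_w(b^\pm)\leq\wt_w(\rho_b)\leq1$.
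\end{defn}

\begin{lem}
\label{l:contractible}
The complex $L_v(w,m)$ is empty if $(v,m)=(w,0)$, and contractible otherwise.
\end{lem}

\begin{proof}
If $m\geq1$, it is the whole of $L_v$, which is a path or a disc. If $(v,m)=(w,0)$, it has no $0$-cells by \eqref{eq:local}. In the remaining case it is a subgraph of a path or a circle, and \eqref{eq:vertex} says that its Euler characteristic is $1$. It is therefore a single path.
\end{proof}

\begin{prop}
\label{p:thin}
For all $v,w\in Q_0$ and $m\geq0$, the paths $p\colon v\to w$ with $\wt_w(p)=m$ form exactly one equivalence class.
\end{prop}

\begin{proof}
Fix $w$. For $m,m'\geq0$, write $(v',m')<(v,m)$ if some non-trivial path $v\to v'$ has weight $m-m'$. By \eqref{eq:positive} this is a strict partial order. Each pair has only finitely many pairs below it, so we may argue by induction.

If $(v,m)=(w,0)$, then by \eqref{eq:local} the trivial path is the only path in question. Otherwise each such path is non-trivial, and its first arrow is a $0$-cell of $L=L_v(w,m)$. Given a $0$-cell $a$ of $L$, the statement for $(\hd{a},m-\wt_w(a))$ shows that such paths beginning with $a$ exist, and that they all lie in one class $[a]$. Given a $1$-cell $\rho_b$ of $L$, induction provides a path $r\colon\tl{b}\to w$ of weight $m-\wt_w(\rho_b)$. Then $rp_b^+$ and $rp_b^-$ are equivalent, so $[b^+]=[b^-]$. Since $L$ is non-empty and connected, the result follows.
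\end{proof}

\section{The Calabi--Yau property}
\label{s:cy}

Let $V_0$, $V_1$, $V_2$ and $V_3$ be the vector spaces with bases the symbols $e_v$ (for $v\in Q_0$), $a$ (for $a\in Q_1$), $\rho_b$ (for $b$ unfrozen) and $\omega_v$ (for $v$ mutable) respectively. We regard $\rho_b$ as going from $\hd{b}$ to $\tl{b}$, and $e_v$ and $\omega_v$ as going from $v$ to $v$. This makes each $V_j$ a bimodule over the algebra $V_0$ of vertex idempotents. Note that \emph{the symbols starting at $v$ are the cells of $L_v$}, provided that we count $e_v$ as the empty cell, of dimension $-1$ and weight $0$.

Let $P_j=A\otimes V_j\otimes A$, with tensor products over $V_0$. Since $A$ is a complete algebra, these tensor products and the enveloping algebra $A^\varepsilon$ are understood to be completed. The standard complex of a frozen Jacobian algebra \cite[\S5]{Pre17} is
\begin{equation}
\label{eq:complex}
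0\longrightarrow P_3\xrightarrow{\ d_3\ }P_2\xrightarrow{\ d_2\ }P_1\xrightarrow{\ d_1\ }P_0\xrightarrow{\ d_0\ }A\longrightarrow0,
\end{equation}
where, writing $\Delta(a_k\dotsm a_1)=\sum_ja_k\dotsm a_{j+1}\otimes a_j\otimes a_{j-1}\dotsm a_1$,
\begin{align*}
d_0(x\otimes e_v\otimes y)&=xy,\\
d_1(x\otimes a\otimes y)&=x\otimes e_{\hd{a}}\otimes ay-xa\otimes e_{\tl{a}}\otimes y,\\
d_2(x\otimes\rho_b\otimes y)&=x\Delta(p_b^+)y-x\Delta(p_b^-)y,\\
d_3(x\otimes\omega_v\otimes y)&=\sum_{a\in\Out{v}}x\otimes\rho_a\otimes ay-\sum_{b\in\In{v}}xb\otimes\rho_b\otimes y.
\end{align*}

\begin{thm}[{\cite[\S5]{Pre17}}]
\label{t:criterion}
A frozen Jacobian algebra $A$ whose standard complex is exact is bimodule internally $3$-Calabi--Yau with respect to $e=\sum_{v\in F_0}e_v$.
\end{thm}

The conclusion means that $A$ is a perfect bimodule of projective dimension at most $3$, and that there is a morphism $A\to\RHom_{A^\varepsilon}(A,A^\varepsilon)[3]$ in the derived category of bimodules whose cone $C$ has the following property: $\RHom(C,M)=0$ for each complex $M$ of left or right modules whose total cohomology is finite-dimensional and annihilated by $e$.

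\begin{thm}
\label{t:exact}
For the dimer algebra of a connected Postnikov diagram, the complex \eqref{eq:complex} is exact.
\end{thm}

\begin{proof}
Give paths and symbols the degree $\deg=\sum_{w\in Q_0}\wt_w$. Arrows have positive degree by \eqref{eq:local}, and the relations and the maps $d_j$ are homogeneous. Hence \eqref{eq:complex} is the product of its homogeneous components. These are finite-dimensional, and it is enough to show that their direct sum is exact. This sum has a basis consisting of the classes of paths $y$ and the composable tensors $x\otimes\sigma\otimes y$, where $x$ and $y$ are classes of paths and $\sigma$ is a symbol.

Filter the sum by the degree of $y$, which the differentials never decrease. The filtration is finite on each component, so it suffices to show that the associated graded complex is exact. Its differentials retain just the terms in which $y$ is unchanged.

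Omit the term $A$ for a moment. The graded complex then splits into summands indexed by the class $y$, the endpoint $w$ of $x$, and the number $m=\wt_w(x)+\wt_w(\sigma)$. Fix these data, and let $v$ be the endpoint of $y$. By Proposition~\ref{p:thin}, a symbol $\sigma$ starting at $v$ occurs in exactly one basis vector of this summand if $\wt_w(\sigma)\leq m$, and in none otherwise. If we name the basis vectors by their symbols, the differentials become
\[a\longmapsto-e_v,\qquad\rho_b\longmapsto b^+-b^-,\qquad\omega_v\longmapsto-\sum_{b\in\In{v}}\rho_b.\]
Up to the signs of two differentials, this is the augmented cellular chain complex of $L_v(w,m)$. By Lemma~\ref{l:contractible} it is exact unless $(w,m)=(v,0)$, in which case it is spanned by the single vector $e_v\otimes e_v\otimes y$.

Finally, the graded version of $d_0$ sends these exceptional vectors bijectively to the basis vectors $y$ of the omitted term, and it kills the other summands. So the whole graded complex is exact.
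\end{proof}

Together with Theorem~\ref{t:criterion}, this proves Theorem~\ref{t:cy}. The part of the graded complex with $y=e_v$ gives, after completion, a projective resolution
\begin{equation}
\label{eq:simple}
0\to Ae_v\to\bigoplus_{b\in\In{v}}Ae_{\tl{b}}\to\bigoplus_{a\in\Out{v}}Ae_{\hd{a}}\to Ae_v\to S_v\to0
\end{equation}
of the simple module at $v$, in which the leftmost copy of $Ae_v$ is absent if $v$ is frozen.

\section{Categorification}
\label{s:cat}

A Noetherian algebra $B$ is \emph{Iwanaga--Gorenstein} of dimension at most $d$ if it has injective dimension at most $d$ over itself on both sides. The finitely generated modules $X$ with $\Ext^j_B(X,B)=0$ for all $j>0$ then form a Frobenius category $\GP(B)$. An object $T$ of this category is \emph{cluster-tilting} if $\add T$ is functorially finite and, for $X\in\GP(B)$, each of the conditions $\Ext^1_B(T,X)=0$ and $\Ext^1_B(X,T)=0$ is equivalent to $X\in\add T$. As in \cite[\S4]{Pre22}, we apply the following general result.

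\begin{thm}[{\cite[Thms.~4.1, 4.10]{Pre17}}]
\label{t:general}
Suppose that $A$ is Noetherian and bimodule internally $3$-Calabi--Yau with respect to an idempotent $e$, and that $\dim A/AeA<\infty$. Then $B=eAe$ is Iwanaga--Gorenstein of dimension at most $3$, the stable category of $\GP(B)$ is $2$-Calabi--Yau, and $eA\in\GP(B)$ is cluster-tilting with $\End_B(eA)^\op\cong A$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:cat}(1)]
Let $t_v$ be the class of the cycles at $v$ of weight $1$, which include the fundamental cycles at $v$. Put $t=\sum_vt_v$ and $Z=\KK[\![t]\!]$. By Proposition~\ref{p:thin}, $t$ commutes with every arrow, and $e_wAe_v$ is a free $Z$-module of rank one, generated by the class with $\wt_w=0$. So $A$ is finitely generated over $Z$, and hence Noetherian. At each vertex $v$ there is a cycle passing through a frozen vertex, and this cycle equals $t^me_v$ for some $m$. Thus a power of $t$ annihilates $A/AeA$, which is therefore finite-dimensional.

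Now Theorems~\ref{t:cy} and \ref{t:general} apply. The category $\GP(B)$ is Krull--Schmidt because $B$ is finitely generated as a module over the complete local ring $Z$.
\end{proof}

\section{\texorpdfstring{Loops and $2$-cycles}{Loops and 2-cycles}}
\label{s:loops}

From now on $\KK$ is algebraically closed and $B=B_D$. Let $T=\bigoplus_vT_v$ be a basic cluster-tilting object of $\GP(B)$, and put $\Lambda=\End_B(T)^\op$. This algebra is a finitely generated $Z$-module, and we denote its simple modules by $S_v$. The frozen vertices of $Q(T)$ are those of the $n$ projective summands $T_i=Be_i$, for $i\in F_0$. We use two general facts about stably $2$-Calabi--Yau Frobenius categories.

\begin{itemize}
\item[(E)] \emph{Exchange} (\cite[Thm.~5.3]{IY}, \cite[Thm.~II.1.10]{BIRS}). For each mutable vertex $k$ there is a unique indecomposable $T_k^*\not\cong T_k$ such that $\mu_kT=(T/T_k)\oplus T_k^*$ is cluster-tilting. There are exact sequences
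\[0\to T_k^*\to X^+\to T_k\to0,\qquad0\to T_k\to X^-\to T_k^*\to0\]
whose maps are minimal $\add(T/T_k)$-approximations.
\item[(T)] \emph{Tilting} (\cite[Prop.~4 and its proof]{Pal}). If $T'$ is another cluster-tilting object, with algebra $\Lambda'$, then $M=\Hom_B(T,T')$ is a tilting $\Lambda$-module with $\End_\Lambda(M)^\op=\Lambda'$. That is, $M$ has projective dimension at most $1$, we have $\Ext^1_\Lambda(M,M)=0$, and there is an exact sequence $0\to\Lambda\to M^0\to M^1\to0$ with $M^j\in\add M$. The induced equivalence $\per\Lambda'\to\per\Lambda$ takes $\Lambda'e_v$ to $\Hom_B(T,T'_v)$.
\end{itemize}

The plan is to transport two invariants, the traces and the Euler form, from $A$ to $\Lambda$ using (T). The use of traces to exclude short cycles goes back to Lenzing \cite{Len}, and also underlies the rigid potentials of \cite{DWZ}. The role of $\Ext^2$ is as in \cite[Prop.~3.11]{GLS}, and the device of choosing a frozen vertex away from the cycle is from \cite[\S5]{Pre22}. A \emph{trace} on an algebra means a linear form $\varphi$ with $\varphi(xy)=\varphi(yx)$.

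\begin{lem}
\label{l:trace}
Let $i$ be a frozen vertex. A trace $\varphi$ on $\Lambda$ which vanishes on $e_i\Lambda e_i$ and on every $e_v$ is zero.
\end{lem}

\begin{proof}
First let $\Lambda=A$. If $a$ is an arrow in a fundamental cycle $ap$ and $z\in Z$, then $\varphi(zt_{\hd{a}})=\varphi(zap)=\varphi(zpa)=\varphi(zt_{\tl{a}})$. Since $Q$ is connected, $\varphi(zt_v)=\varphi(zt_i)=0$ for all $v$. So $\varphi$ vanishes on $e_vAe_v=\KK e_v\oplus Zt_v$. Like any trace, it also vanishes on $e_wAe_v$ for $v\neq w$.

In general, applying $\varphi$ to the Hattori--Stallings trace gives a scalar $\tr(g)$ for each endomorphism $g$ of a finitely generated $\Lambda$-module of finite projective dimension. This is linear in $g$, satisfies $\tr(gh)=\tr(hg)$, and is additive on endomorphisms of short exact sequences \cite{Len}. Take $M=\Hom_B(T,T_D)$ in (T), so that $\tr$ is a trace on $\End_\Lambda(M)^\op=A$. Its value on each vertex idempotent is an integer combination of the $\varphi(e_v)$, and so is zero. It vanishes on $e_iAe_i$ because $Me_i=\Lambda e_i$. By the first paragraph, $\tr$ vanishes on all endomorphisms of $M$, and hence on those of every module in $\add M$.

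Since $\Ext^1_\Lambda(M^1,M^0)=0$, right multiplication by any $x\in\Lambda$ extends to an endomorphism of the sequence $0\to\Lambda\to M^0\to M^1\to0$. Additivity gives $\varphi(x)=0$.
\end{proof}

\begin{lem}
\label{l:cycles}
The quiver $Q(T)$ has no loops. If $\Ext^2_\Lambda(S_v,S_v)=0$ for all $v$, then it has no $2$-cycles.
\end{lem}

\begin{proof}
Write $\Lambda=\cpa{Q(T)}/I$ with $I\subseteq J^2$, where $J$ is the arrow ideal. Suppose that $c$ is a cycle of length $1$ or $2$. Summing the coefficients of the distinct rotations of $c$ defines a non-zero trace $\varphi$ on $\cpa{Q(T)}$. Since $n\geq3$, some frozen vertex does not lie on $c$, so Lemma~\ref{l:trace} shows that $\varphi(I)\neq0$.

If $c$ is a loop, this contradicts $I\subseteq J^2$. The space $\Ext^2_\Lambda(S_v,S_v)$ is dual to $e_v\bigl(I/(IJ+JI)\bigr)e_v$. If it vanishes for all $v$, then $e_vIe_v\subseteq J^3$ for all $v$, and we have a contradiction for $2$-cycles too.
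\end{proof}

For $X,Y\in\per\Lambda$, where $Y$ has finite-dimensional cohomology, let $\Eul{X}{Y}=\sum_j(-1)^j\dim\Ext^j_\Lambda(X,Y)$. Writing $y_v=\Eul{\Lambda e_v}{Y}$, we have
\begin{equation}
\label{eq:euler}
\Eul{Y}{Y}=\sum_{i\in F_0}y_i^2-\sum_{a\in F_1}y_{\tl{a}}y_{\hd{a}}.
\end{equation}
Indeed, for $\Lambda=A$ this follows from \eqref{eq:simple} by bilinearity, since the contributions of mutable vertices and unfrozen arrows cancel. The equivalence $\per A\to\per\Lambda$ from (T) then gives the general case. It takes $Ae_i$ to $\Lambda e_i$ for frozen $i$, and it preserves the condition on $Y$, which says that $\Ext^*(X,Y)$ is finite-dimensional for all perfect $X$.

\begin{proof}[Proof of Theorem~\ref{t:cat}(2)]
By Lemma~\ref{l:cycles} there are no loops, and it remains to show that $\Ext^2_\Lambda(S_v,S_v)=0$ for all $v$.

Let $k$ be mutable. As there is no loop at $k$, every radical map $T\to T_k$ factors through $X^+$. So the sequences in (E) give a projective resolution
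\begin{equation}
\label{eq:exchange}
0\to\Lambda e_k\to\Hom_B(T,X^-)\to\Hom_B(T,X^+)\to\Lambda e_k\to S_k\to0.
\end{equation}
Since $T_k$ is not a summand of $X^-$, we have $\Ext^2_\Lambda(S_k,S_k)=0$.

Let $i$ be frozen, and put $R=\rad(Be_i)$. Multiplying \eqref{eq:simple} by $e$ resolves $R$ by two objects of $\add T_D$, so $\Ext^j_B(R,B)=0$ for $j\geq2$. Choose a right $\add T$-approximation $X\to R$, which is surjective since $B\in\add T$, and let $N$ be its kernel. Then $N\in\GP(B)$ by dimension shifting. Also $\Ext^1_B(T,N)=0$, by the approximation property and the vanishing of $\Ext^1_B(T,X)$. Hence $N\in\add T$. As $\Hom_B(T,R)=\rad(\Lambda e_i)$, it follows that $S_i$ has projective dimension at most $2$. There is no loop at $i$, so \eqref{eq:euler} gives
\[1=\Eul{S_i}{S_i}=1+\dim\Ext^2_\Lambda(S_i,S_i).\qedhere\]
\end{proof}

\section{The cluster structure}
\label{s:cluster}

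The mutation rule now follows by a change of basis, as in \cite[\S7]{GLS} and \cite[\S3]{Pal}. We include the calculation in order to keep track of the frozen vertices. Recall that the initial quiver of $\mathscr{A}_D$ is obtained from $Q$ by cancelling $2$-cycles, and write $[x]_+=\max(x,0)$.

\begin{proof}[Proof of Theorem~\ref{t:cat}(3)]
Put $\beta_{uv}=\Eul{S_u}{S_v}$, and let $k$ be mutable. Applying \eqref{eq:euler} to $S_k$, $S_u$ and $S_u\oplus S_k$ gives $\beta_{kk}=0$ and $\beta_{uk}=-\beta_{ku}$. By minimality, the multiplicities of $T_u$ in $X^-$ and $X^+$ count the arrows $u\to k$ and $k\to u$ of $Q(T)$ respectively. So \eqref{eq:exchange} gives
\[\beta_{ku}=\#\{u\to k\}-\#\{k\to u\}.\]
Since $Q(T)$ has no $2$-cycles, these numbers determine its arrows at $k$, and $T_u$ has multiplicity $[\beta_{ku}]_+$ in $X^-$. For $T=T_D$, the resolution \eqref{eq:simple} gives the same formula with the arrows counted in $Q$, which proves the first assertion.

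Now take $T'=\mu_kT$ in (T). The equivalence takes $\Lambda'e_u$ to $\Lambda e_u$ for $u\neq k$. It takes $\Lambda'e_k$ to $\Hom_B(T,T_k^*)$, which has class $\sum_u[\beta_{ku}]_+[\Lambda e_u]-[\Lambda e_k]$. The simple modules are dual to the projectives under $\Eul{-}{-}$, so the images of the simple $\Lambda'$-modules at $k$ and at $u\neq k$ have classes $-[S_k]$ and $[S_u]+[\beta_{ku}]_+[S_k]$. Hence, for $u,v\neq k$,
\[\beta'_{kv}=-\beta_{kv},\qquad\beta'_{uk}=-\beta_{uk},\qquad\beta'_{uv}=\beta_{uv}+[-\beta_{uk}]_+\beta_{kv}+\beta_{uk}[\beta_{kv}]_+.\]
This is the Fomin--Zelevinsky mutation rule.
\end{proof}

\end{document}
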